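\documentclass[prl,aps,onecolumn]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Stability and Critical Size of Boundary-Driven Spirals in Oscillatory Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kessler and Levine found numerically that an oscillatory medium whose reaction is switched off outside a disk supports a spiral that absorbs waves. We prove, for the complex Ginzburg-Landau equation with small nonlinear frequency shift $c$, that this spiral exists and is stable, with no upper limit on the radius $R$ of the disk. We derive the law selecting its wavenumber at finite $R$, which for $R\to\infty$ becomes $q=\sqrt{c/2}\,[1-\sqrt c+O(c)]$. We also show that stabilization by the boundary requires a minimal size, $R=c^{-1/2+o(1)}$. In smaller disks the core is unstable to displacement.
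\end{abstract}

\maketitle

Near a supercritical Hopf bifurcation, extended chemical, optical and biological systems obey the complex Ginzburg-Landau equation (CGLE)~\cite{Aranson}. With real diffusion, and a factor $\gamma$ marking where the medium is active, it reads
\begin{equation}
\dot U=\nabla^2U+\gamma(r)\left[U-(1+ic)|U|^2U\right].
\label{CGLE}
\end{equation}
We take $c>0$ and consider one-armed spirals,
\begin{equation}
U=u(r)e^{i\phi-i\omega t},\qquad u=\rho e^{i\psi},\qquad \omega=c(1-q^2).
\end{equation}
A plane wave of wavenumber $k$ has group velocity $-2ck$. The spiral is therefore a wave source if $\psi'<0$ at large $r$, and a sink if $\psi'>0$.

For $\gamma\equiv1$ and small $c$, Hagan~\cite{Hagan} obtained asymptotically one source and a continuous family of sinks, his $\alpha\neq0$ solutions. Kessler and Levine~\cite{KL} discovered in simulations that cutting off $\gamma$ at a radius $R$ stabilizes a sink and selects its frequency. Their numerical results suggested $q\propto\sqrt c$ for $R\to\infty$ and small $c$. They did not prove existence or analyze stability. In this paper we do both for small $c$, calculate $q$, and find that the stabilization fails below a critical size.

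Let $\gamma=1$ for $r<R$ and $\gamma=0$ beyond. The system ends at a wall $r=R_1\ge3R$, where either $U=0$ or $\partial_rU=0$. We also allow $R_1=\infty$, with $U$ bounded. Let $f(r)$ be the profile of the degree-one vortex at $c=0$, $\gamma\equiv1$, and put
\begin{equation}
k_0(r;q)=q\,I_1(cqr)/I_0(cqr).
\end{equation}
Fix any $0<\theta\le1/4$. We prove the following for all $c$ below some $c_0(\theta)>0$.

(I) {\em For every $R\ge c^{-1/2-\theta}$ there is a spiral with $\rho=f\,[1+O(\sqrt c)]$ on $r\le R$. Its $\psi'$ is negative near the origin and equals $[1+o(1)]k_0$ for $c^{-1/2}\ln(1/c)\le r\le R$, so that it is a sink with non-monotonic phase. Its frequency obeys}
\begin{equation}
q\,\frac{I_1(cqR)}{I_0(cqR)}=\sqrt{\frac c2}\times
\begin{cases}1+O(c^\theta)&\text{for all such }R,\\ 1-\sqrt c+O(c)&\text{for }R\ge c^{-3/2}.\end{cases}
\label{law}
\end{equation}

(II) {\em Apart from the constant phase shift, this spiral has no bounded linear mode $e^{\lambda t}$ with $\re\lambda\ge0$. For finite $R_1$, every solution starting sufficiently close to it in $H^1$ converges exponentially to a phase shift of it.}

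(III) {\em For $c^{-\theta}\le R\le c^{-1/2+\theta}$ and $R_1=3R$ there is a spiral with $\rho=f\,[1+O(1/R)]$ on $r\le R$. It is unstable, with a mode of angular number one having $\re\lambda\gtrsim1/(R^2\ln R)$.}

Constants implied by $O$, $\lesssim$ and $\asymp$ depend only on $\theta$, and $o(1)$ tends to zero with $c$, uniformly in the other parameters. We use two known facts about the vortex. First, $f$ increases, $f\asymp\min(r,1)$, $1-f^2=O(r^{-2})$ and $f'=O(r^{-3})$~\cite{Herve}. Second, the form
\begin{equation}
\mathcal E[v]=\int_{\mathbb R^2}|\nabla v|^2-(1-f^2)|v|^2+2f^2\big[\re(e^{-i\phi}v)\big]^2
\label{E}
\end{equation}
is nonnegative whenever its three terms are integrable, and vanishes only on real combinations of $\partial_x(fe^{i\phi})$ and $\partial_y(fe^{i\phi})$~\cite{Mironescu,dPFK}.

We begin by replacing the passive region by a boundary condition. Let $\Delta_m=\partial_r^2+r^{-1}\partial_r-m^2/r^2$. For $\re s\ge0$, let $v$ solve $\Delta_mv=sv$ on $r>R$ with the wall condition, and define $Z_m(s)=-v'(R)/v(R)$. The quantity $r(|v|^2)'$ is nondecreasing, so the wall condition makes $|v|$ nonincreasing. Hence $Z_m$ is well defined and $\re Z_m\ge0$. For two such solutions, normalized to one at $R$, Green's identity gives
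\begin{equation}
R\,[Z_m(s)-Z_{\tilde m}(\tilde s)]=\int_R^{R_1}\Big(s-\tilde s+\frac{m^2-\tilde m^2}{r^2}\Big)v\tilde v\,r\,dr .
\label{Green}
\end{equation}
We also have, uniformly in $m$ and $s$,
\begin{equation}
Z_m(s)=\sigma+O(1/l),\qquad\sigma=\sqrt{s+m^2/R^2},\quad l=\min(R,R_1-R).
\label{Z}
\end{equation}
To see this, multiply the equation by $e^{-\sigma x}(1-x/l)^2$, with $x=r-R$, and integrate by parts over $0<x<l$. The boundary terms give $Z_m-\sigma+O(1/l)$. Since $|v|\le1$, the rest is at most of order $\int_0^le^{-x\re\sigma}(|\sigma|/l+l^{-2}+m^2x/R^3)\,dx$. This is $O(1/l)$ because $\re\sigma\ge\max(|\sigma|/\sqrt2,|m|/R)$.

In terms of $\kappa=\rho'/\rho$ and $k=\psi'$, the spiral equations on $r<R$ are
\begin{align}
\kappa'+\kappa/r+\kappa^2&=r^{-2}+k^2+\rho^2-1,\label{amp}\\
k'+(1/r+2\kappa)k&=c\rho^2-\omega.\label{phase}
\end{align}
The matching conditions are $\kappa(R)=-\beta$ and $k(R)=p$, where $\beta-ip=Z_1(-i\omega)$.

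Consider first Eq.~(\ref{amp}) with $k$ and $\beta$ given. Suppose $|k|\lesssim\delta\min(r,1)$ and $0\le\beta\lesssim\delta$, where $1/R\le\delta\ll1$. Then $f$ is a supersolution for $\rho$. The function $f[1-C\delta-C'\delta(r-R+1)_+^2]$ is a subsolution if we choose first $C'$ and then $C$ large. The equation is of logistic type, so it has exactly one positive solution, which depends continuously on the data. Thus
\begin{equation}
\rho/f=1+O(\delta),\qquad\kappa=f'/f+O(\delta),
\label{rho}
\end{equation}
the second estimate following from $(rf^2(\rho/f)')'=rf\rho(k^2+\rho^2-f^2)$. With $\cD=\partial_r^2+(1/r+2\kappa)\partial_r$, differentiation of Eq.~(\ref{amp}) gives
\begin{equation}
\cD\kappa-(r^{-2}+2\rho^2)\kappa=2kk'-2r^{-3}.
\label{kap}
\end{equation}
Let $g\ge0$ be constant or proportional to $r$. Beyond a fixed radius, a multiple of $r^{-3}+g+\delta e^{r-R}$ serves as a barrier. The maximum principle and interpolation therefore give, for $r\ge1$,
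\begin{equation}
|kk'|\lesssim r^{-3}+g+\delta e^{r-R}\quad\Longrightarrow\quad|\kappa|+|\kappa'|+|\kappa''|\lesssim r^{-3}+g+\delta e^{r-R}.
\label{kb}
\end{equation}
If the hypothesis holds only for $r\le R'$, the conclusion holds for $r\le R'/2$, by adding $e^{r-R'}$ to the barrier.

We now prove (I), taking $\delta=\sqrt c$. Consider the compact convex set of pairs $(k,q^2)$ with $k(0)=0$, $|k|\le\sqrt c$, $|k'|\le c^{3/4}$ and $0\le q^2\le c^{\theta/2}$. By Eq.~(\ref{Z}), both $\beta$ and $p$ equal $\sqrt{\omega/2}+O(1/R)$. Given such a pair, solve for $\rho$ and put $S=1-k^2-\rho^2$. Equations (\ref{amp}) and (\ref{kb}) give
\begin{equation}
|S|\lesssim(1+r)^{-2}+c^{5/4}+\sqrt c\,e^{r-R}.
\label{S}
\end{equation}
Define a new pair by
\begin{equation}
\tilde k'+(1/r+2\kappa)\tilde k=c(\tilde q^2-\tilde k^2-S),\qquad\tilde k(0)=0,\quad\tilde k(R)=p.
\label{ric}
\end{equation}
A fixed point of this map solves Eq.~(\ref{phase}).

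To solve Eq.~(\ref{ric}), note that $k_0'+k_0/r=c(q^2-k_0^2)$ and $k_0\asymp\min(cq^2r,q)$. The root $q_*$ of $k_0(R;q_*)=\sqrt{c/2}$ thus satisfies
\begin{equation}
q_*^2\asymp c+1/(\sqrt c\,R)\lesssim c^\theta.
\label{qstar}
\end{equation}
For $q_*/2\le\tilde q\le2q_*$, integrate Eq.~(\ref{ric}) outward and set $d=\rho^2\tilde k-k_0(r;\tilde q)$. Then
\begin{equation}
d'+d/r+2ck_0d=-c\left[(1-\rho^2)(\tilde q^2+\rho^2\tilde k^2)+\rho^2S+d^2\right].
\label{d}
\end{equation}
For $r\le1$, Eq.~(\ref{ric}) gives $\tilde k=O(cr)$ directly. As long as $|d|\le c^{1/8}k_0+c^{3/4}$, the bracket is $O(c^{1/4}\tilde q^2+(1+r)^{-2}+\sqrt c\,e^{r-R})$. The integrating factor is $rI_0(c\tilde qr)^2$, and $I_0$ increases, so
\begin{equation}
|d|\lesssim c^{1/4}k_0+c\,\frac{\ln(2+r)}{1+r}+c^{3/2}e^{r-R}.
\label{db}
\end{equation}
This improves on the assumed bound, and hence holds up to $R$. In particular $\tilde k(R)=k_0(R;\tilde q)[1+O(c^{1/4})]$. This increases strictly with $\tilde q$, by comparison in Eq.~(\ref{ric}), and passes through $p$ in our interval. For the resulting unique $\tilde q$ we have $|\tilde k|\le[1+o(1)]\sqrt{c/2}$ and $|\tilde k'|\lesssim c$. The map is therefore a continuous self-map of our set, and Schauder's theorem provides the spiral. The first line of Eq.~(\ref{law}) follows from $k(R)=p$. The stated form of $\psi'$ follows from Eq.~(\ref{db}) and from $k\simeq-\omega r/4$ at the origin.

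For $R\ge c^{-3/2}$ we have $q^2\asymp c$ and can go further. Inserting Eq.~(\ref{db}) in Eq.~(\ref{ric}) gives $|kk'|\lesssim r^{-3}+c^{9/4}+c^{3/2}e^{r-R}$, so $c^{5/4}$ improves to $c^{9/4}$ in Eq.~(\ref{S}). The bracket in Eq.~(\ref{d}) becomes $O(cq^2+(1+r)^{-2}+\sqrt c\,e^{r-R}+d^2)$. One integration gives $|d|\lesssim\sqrt c\,k_0+c$, and a second gives $d(R)=O(c^{3/2})$. For $r\ge R/2$, Eq.~(\ref{kap}) reads $\kappa''-2\kappa=O(c)$. Integrating against $e^{\sqrt2(r-R)}$ yields $\kappa'(R)=-\sqrt2\beta+O(c)$, and Eq.~(\ref{amp}) then gives $\rho(R)^2=1-\sqrt c+O(c)$. Since $k_0(R)=\rho(R)^2p-d(R)$, this completes the proof of (I).

We turn to (II). Perturb $U$ by a factor $1+x+iy$, with $(x,y)=(X,Y)e^{in\phi+\lambda t}$. By conjugation we may take $n\ge0$, and we assume $\re\lambda\ge0$. For $r<R$ the pair $w=(X,Y)$ obeys $\lambda w=\cL w$, namely
\begin{equation}
\begin{split}
\lambda X&=\cD X-n^2X/r^2-2inY/r^2-2kY'-2\rho^2X,\\
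\lambda Y&=\cD Y-n^2Y/r^2+2inX/r^2+2kX'-2c\rho^2X.
\end{split}
\label{lin}
\end{equation}
With $w_\pm=X\pm iY$, regularity means $\rho w_\pm=O(r^{|n\pm1|})$. Matching at $R$ gives $w_\pm'=-T_\pm w_\pm$, where $T_\pm=Z_{n\pm1}(\lambda\mp i\omega)-Z_1(\mp i\omega)$. Put $s=\lambda+n^2/R^2$ and $\Lambda=\re s+|\im s|$. Equation (\ref{Z}), applied at radii beyond $R$, shows that $|u(r)|\lesssim|u(R)|e^{-\sqrt c(r-R)/2}$. Hence Eqs.~(\ref{Green}) and (\ref{Z}) give
\begin{equation}
|T_\pm|\lesssim\Lambda/\sqrt c,\qquad T_\pm=\sqrt{s\mp i\omega}-\sqrt{\mp i\omega}+O(1/R).
\label{T}
\end{equation}

The obstacle to an energy estimate is the term $c\rho^2X\bar Y$. Although $c$ is small, the damping of long phase waves becomes arbitrarily weak as $R$ grows. We remove this term exactly by a choice of weights. Let $a$ be a regular solution of
\begin{equation}
\cD a-6kaa'-2\rho^2(a+c)=2(1+a^2)(c\rho^2-\omega-2k^2a),\qquad a'=2k(1+a^2)\ \text{ at }R.
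\end{equation}
For a large constant $C$, the functions $\pm\sqrt c\,[C+2(r-R+1)_+^2+(1-r^2)_+^2]$ are a super- and a subsolution. Indeed, on them the right side and $kaa'$ are $O(c)$, and are dominated by $\cD a$ for $r\le1/2$ and by $\rho^2a$ elsewhere. So $a$ exists, and $a,a'=O(\sqrt c)$. Define $h=a'-2k(1+a^2)$ and $W=\exp(-2\int_0^rka)$. Using Eq.~(\ref{phase}), the equation for $a$ becomes
\begin{equation}
(r\rho^2Wh)'=2r\rho^4W(a+c),\qquad h(0)=h(R)=0.
\label{adj}
\end{equation}

Write $dm=\rho^2r\,dr$ and $|w|^2=|X|^2+|Y|^2$. For any regular $w$ obeying the matching conditions, put $F=(\lambda-\cL)w$ and
\begin{equation}
B[w]=\int_0^RW\left[(\bar X+a\bar Y)F_1+\bar YF_2\right]dm .
\end{equation}
Take first $n\ne1$ and integrate by parts. The terms in $Y'\bar Y$ cancel by the definition of $W$. Those in $X'\bar Y$ add up to $WhX'\bar Y$, and one more integration by parts cancels the terms in $\rho^2X\bar Y$, by Eq.~(\ref{adj}). What remains is
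\begin{align}
B&=\lambda\int W|w|^2dm+Q_n+\Gamma+\int WE\,dm,\label{B}\\
Q_n&=\int W\Big[|w'|^2+2\rho^2|X|^2+\frac{(n^2+2n)|w_+|^2+(n^2-2n)|w_-|^2}{2r^2}\Big]dm,\nonumber\\
\Gamma&=R\rho^2W\left[\tfrac12T_+|w_+|^2+\tfrac12T_-|w_-|^2-aX'\bar Y\right]_{r=R},\nonumber\\
E&=a\left[\lambda X+(n^2X+2inY)/r^2\right]\bar Y+(aX'-hX)\bar Y'+2k(Y'-aX')\bar X.\nonumber
\end{align}
The last integral in Eq.~(\ref{B}) is $O(\sqrt c)\|w\|^2$, where
\begin{equation}
\|w\|^2=\int_0^RW\left[|w'|^2+|X|^2+(|\lambda|+n^2/r^2)|w|^2\right]dm .
\end{equation}

For $n=1$, $w_-$ can grow like $1/r$ at the origin, and a small change is needed. Let $\chi$ be a smooth cutoff equal to one on $[0,1]$ and zero on $[2,\infty)$. In $B$ we replace $a$ by $(1-\chi)a$, and on $r\le2$ we integrate by parts in the regular variables $\rho w_\pm$. On that disk $Q_1$ is then replaced by the corresponding part of Eq.~(\ref{E}), together with the term $-r\kappa\rho^2|w|^2$ at $r=2$ produced by the change of variables. The norm there is replaced by the squared $H^1$ norm of the perturbation of $U$, plus $|\lambda|$ times its squared $L^2$ norm. By Eq.~(\ref{rho}) the remainder is again $O(\sqrt c)\|w\|^2$.

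We claim that, for small $c$,
\begin{equation}
|B[w]|\gtrsim\|w\|^2\qquad\text{if }n\ne1,\text{ or if }n=1\text{ and }Y(1)=0.
\label{coer}
\end{equation}
For $n=1$ it also holds when $|\lambda|\ge\lambda_0$, for any fixed $\lambda_0>0$, with the constant and the smallness of $c$ depending on $\lambda_0$.

Suppose $\im\lambda\ge0$; otherwise replace $1-i$ by $1+i$ below. The first two terms of Eq.~(\ref{B}) contribute $P=Q_n+(\re\lambda+\im\lambda)\int W|w|^2dm$ to $\re[(1-i)B]$. Let $P_{\rm rim}$ be the part of $P$ from $R-D<r<R$, where $D=c^{-1/2-\theta/2}$. There $r$, $\rho$ and $W$ are constant up to factors $1+o(1)$, since $W'/W=O(c)$. Minimizing at fixed boundary values gives
\begin{equation}
P_{\rm rim}\ge[1-o(1)]R\rho^2W\left[\sqrt{2+\Lambda}\,|X|^2+\sqrt\Lambda\tanh(\sqrt\Lambda D)|Y|^2\right]_{r=R}.
\end{equation}
We show that $\re[(1-i)\Gamma]\ge-P_{\rm rim}/2$ in three cases.

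If $\Lambda\le c^{1+\theta/2}$, then $\Lambda/\sqrt c=o(\min(\sqrt\Lambda,\Lambda D))$, so $\Gamma=o(P_{\rm rim})$ by Eq.~(\ref{T}). For larger $\Lambda$ the hyperbolic tangent is $1-o(1)$, while $1/R=o(\sqrt\Lambda)$ and $|T_\pm|\lesssim\sqrt\Lambda$. The term in $a$ is then negligible. If $\Lambda\ge\sqrt c$, we use $\re[(1-i)\sqrt z]\ge0$ for $\re z\ge0$, which gives $\re[(1-i)T_\pm]\ge-O(\sqrt c)=-o(\sqrt\Lambda)$. In the remaining case $\Lambda$ is small, the terms containing $X(R)$ are $o(P_{\rm rim})$, and the coefficient of $|Y|^2$ is, up to $o(\sqrt\Lambda)$,
\begin{equation}
T=\tfrac12\left(\sqrt{s-i\omega}+\sqrt{s+i\omega}\right)-\sqrt{\omega/2}.
\end{equation}
Here $\im T\ge0$. Also $\re\sqrt z\ge\sqrt{|\im z|/2}$ gives $\re T\ge-\sqrt{\im s}/(2\sqrt2)$. Since $1/(2\sqrt2)<1/2$, the bound holds here too.

It remains to prove $P-P_{\rm rim}/2\gtrsim\|w\|^2$. For $n\ne1$ the integrand of $P$ is nonnegative, and for $n\ge3$ it controls the norm. For $n=2$ and $r\ge1$ we use $|Y|\le|w_+|+|X|$. Near the origin, for $n=0$ and $n=2$, we use Hardy's inequality $\int_0^1|g|^2r\,dr\lesssim\int_0^2|g'|^2r^3dr+\int_1^2|g|^2dr$.

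For $n=1$, the integrand controls that of the norm beyond a fixed radius. Inside that radius, $P$ controls the norm up to a multiple of the local $L^2$ norm. Suppose the bound fails along a sequence with $c\to0$ and $\|w\|=1$. By Rellich's theorem a subsequence has a nonzero local weak limit. Since $\rho\to f$ and $W\to1$ locally, lower semicontinuity shows that the limit has integrable terms in Eq.~(\ref{E}) and $\mathcal E\le0$. It is therefore a translation mode, $w\propto(f'/f,\,i/r)$, and necessarily $\lambda\to0$. This contradicts both $Y(1)=0$ and $|\lambda|\ge\lambda_0$, and proves Eq.~(\ref{coer}).

A mode has $B=0$. For $n\ne1$ the only mode is thus the phase shift, with $n=0$, $\lambda=0$ and $w=(0,1)$. For $n=1$, any sequence of modes with $c\to0$ must have $\lambda\to0$. Such a mode would be a slow displacement of the core, and we now exclude it. Put
\begin{equation}
\mu=cq^2,\quad\ep^2=|\lambda|+\mu,\quad\ell=\ln(1/\ep),\quad r_0=\ep^{-3/4},\quad L=\ep^{-1-\theta/4}.
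\end{equation}
By Eq.~(\ref{qstar}), $c\lesssim\ep$ and $(\ep R)^2\gtrsim\sqrt c\,R\gtrsim\ep^{-\theta}$, so $L\ll R$. Equations (\ref{ric}) and (\ref{db}), followed by the local form of Eq.~(\ref{kb}), give for $1\le r\le2L$
\begin{equation}
|k|+r|k'|\lesssim\ep\ell/r+\ep^2r,\qquad|\kappa|+|\kappa'|+|\kappa''|\lesssim r^{-3}+\ep^4r,\qquad W\asymp1.
\label{fine}
\end{equation}
For $r\le1$ we have $k=O(\ep r)$.

Translation invariance makes $(\kappa,k+i/r)$ an exact solution of Eq.~(\ref{lin}) with $\lambda=0$. We attach a diffusive tail to it. Let $\eta=\sqrt\lambda\,rK_1(\sqrt\lambda\,r)$, with $\eta=1$ if $\lambda=0$, so that
\begin{equation}
\Delta_1(\eta/r)=\lambda\eta/r,\qquad\eta'=-\lambda rK_0(\sqrt\lambda\,r).
\end{equation}
We have $|\eta|+r|\eta'|\lesssim1$ everywhere, and $|\eta-1|+r|\eta'|\lesssim\ep^2r^2(\ell+|\ln r|)$ for $r\le2r_0$. With $\chi_0=\chi(r/r_0)$ and $H=i\chi(r/L)\eta/r$, define
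\begin{equation}
\Phi=(\chi_0\kappa,\ \chi_0k+H),\qquad\Psi=(\chi_0\kappa,\ -H),\qquad F=(\lambda-\cL)\Phi.
\end{equation}
For $r\le r_0$, writing $\xi=i(\eta-1)/r$, we have exactly
\begin{equation}
F=\left(\lambda\kappa+2i\xi/r^2+2k\xi',\ \ \lambda k-2\kappa\xi'\right).
\label{Fin}
\end{equation}
For $r_0\le r\le2L$, Eq.~(\ref{fine}) gives
\begin{equation}
\begin{split}
F_1&=O(r^{-3}+\ep^2/r),\\
F_2&=-\Delta_1(\chi_0k)+O(\ep^{13/4})\mathbf 1_{r\le2r_0}+O(r^{-5}+\ep^4/r)+O(L^{-3})\mathbf 1_{r\ge L},
\end{split}
\label{Fout}
\end{equation}
with $\Delta_1(\chi_0k)=O(\ep^2/r_0)$. Let $|\cdot|_2$ be the norm of $L^2(dm)$. Integration of these bounds yields
\begin{equation}
|F_1|_2+\sqrt c\,|(1+r)F_1|_2+|(1+r)F_2|_2\lesssim\ep^{5/4}\ell+1/L\lesssim\ep^{1+\theta/4}.
\label{Fn}
\end{equation}

We also need $G=(\lambda-\cL^T)\Psi$, where the transpose refers to the bilinear pairing $\langle w,\Psi\rangle=\int(X\Psi_1+Y\Psi_2)\,dm$. Write $\cL=\cL_s+N$, with $Nw=(-2kY',\,2kX'-2c\rho^2X)$. Then $\cL_s^T=\Pi\cL_s\Pi$ with $\Pi={\rm diag}(1,-1)$, and so
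\begin{equation}
\begin{split}
G&=\Pi\left[F+N\Phi-(\lambda-\cL_s)(0,\chi_0k)\right]-N^T\Psi,\\
N^T\Psi&=\left(-2k\Psi_2'-2(2c\rho^2-\omega)\Psi_2,\ \ 2k\Psi_1'+2(c\rho^2-\omega)\Psi_1\right).
\end{split}
\end{equation}
Every term besides $F$ contains $c$, $\omega$ or $k$. Using Eq.~(\ref{fine}) and $\Delta_1k=(c\rho^2-2\kappa k)'$, we get
\begin{equation}
|G_1|_2+|(1+r)G_2|_2\lesssim\ep\ell .
\label{Gn}
\end{equation}

A nonzero mode has $Y(1)\ne0$, by Eq.~(\ref{coer}). We may thus normalize it as $w=\Phi+w^\perp$ with $Y^\perp(1)=0$. Since $(\lambda-\cL)w^\perp=-F$, Eqs.~(\ref{coer}) and (\ref{Fn}) give $\|w^\perp\|\lesssim\ep^{1+\theta/4}$. Now pair the mode equation with $\Psi$. There are no boundary terms, since $\Psi$ vanishes beyond $2L$ and corresponds to a regular perturbation at the origin. Hence
\begin{equation}
\langle F,\Psi\rangle=-\langle w^\perp,G\rangle=O(\ep^{2+\theta/4}\ell).
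\label{solv}
\end{equation}

The left side can be evaluated. By Eq.~(\ref{Fin}) and the expansion of $K_0$, the region $r\le r_0$ contributes, up to $O(\ep^{5/2})$,
\begin{equation}
\lambda\int_0^{r_0}\left[r\rho'^2+(\rho^2)'K_0(\sqrt\lambda\,r)\right]dr=\lambda\left(C_0-\tfrac12\ln\lambda\right)+O(\ep^{5/2}),
\end{equation}
where $C_0$ is real and bounded. The first term of $F_2$ in Eq.~(\ref{Fout}) contributes, up to $O(\ep^{5/2}\ell)$,
\begin{equation}
i\int_{r_0}^{2r_0}\Delta_1(\chi_0k)\,dr=-i\,(k'+k/r)\big|_{r_0}=-i\mu+O(\ep^{5/2}),
\end{equation}
by Eq.~(\ref{phase}) and $1-\rho(r_0)^2=O(r_0^{-2})$. The other terms contribute $O(\ep^{5/2}+L^{-2})$. Equation (\ref{solv}) therefore becomes
\begin{equation}
\lambda\left(C_0-\tfrac12\ln\lambda\right)-i\mu=O(\ep^{2+\theta/4}\ell).
\label{core}
\end{equation}
For $\lambda=|\lambda|e^{i\vartheta}$ with $|\vartheta|\le\pi/2$, the real part of the left side is
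\begin{equation}
|\lambda|\left[\left(C_0-\tfrac12\ln|\lambda|\right)\cos\vartheta+\tfrac12\vartheta\sin\vartheta\right]\ge|\lambda|/2
\end{equation}
once $|\lambda|$ is small. Thus $|\lambda|\lesssim\ep^{2+\theta/4}\ell$, and Eq.~(\ref{core}) then gives $\mu\lesssim\ep^{2+\theta/4}\ell^2$. This contradicts $\ep^2=|\lambda|+\mu$, so there is no such mode.

For finite $R_1$ the linearization is sectorial with compact resolvent, and its zero eigenvalue is algebraically simple. Indeed, given a generalized eigenfunction $w_1$, the function $w=(0,1)+\lambda w_1$ would satisfy Eq.~(\ref{lin}) and the matching conditions up to $O(\lambda^2)$ as $\lambda\downarrow0$, at fixed $c$ and $R$. The estimates behind Eq.~(\ref{coer}) would then give $\lambda\lesssim\|w\|^2=O(\lambda^2)$, which is impossible. A curve of equilibria of a semilinear parabolic equation attracts nearby solutions exponentially, with asymptotic phase, when its tangent spans a simple zero eigenvalue and the remaining spectrum lies in $\re\lambda\le-\lambda_*<0$~\cite{Henry}. Applied in the rotating frame, this completes the proof of (II).

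Finally we consider the smaller disks of (III), where $cR^2\le c^{2\theta}$. Take $\delta=1/R$ and the set of pairs $(k,\omega)$ with $k(0)=0$, $|k'|\le c^\theta/R^2$ and $0\le\omega\le c$. By Eq.~(\ref{Z}), $\beta\lesssim1/R$. Solve for $\rho$, continue it to an exterior solution $u$ of frequency $\omega$, and put
\begin{equation}
\tilde\omega=c\,\frac{\int_0^R\rho^4r\,dr}{\int_0^{R_1}|u|^2r\,dr},\qquad r\rho^2\tilde k=\int_0^r\rho^2(c\rho^2-\tilde\omega)\,r\,dr .
\end{equation}
Then $\tilde k'=O(c)$, so Schauder's theorem again gives a fixed point. It satisfies $k(R)=p$, because the exterior equation gives $R\rho^2p=\omega\int_R^{R_1}|u|^2r\,dr$. For this spiral $k=O(cr)$, and Eq.~(\ref{kb}) gives $|\kappa|+|\kappa'|\lesssim r^{-3}$ for $1\le r\le R/2$.

In the $n=1$ sector of $L^2$ on the full domain, the linearization is a self-adjoint operator $A$ plus a skew part. The latter is multiplication by $\pm i(\omega-2c\gamma|u|^2)$, of norm at most $2c$. Minimized over exterior values, the quadratic form of $-A$ is
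\begin{equation}
\mathcal Q=Q_1-\re\int(\bar X,\bar Y)\cdot Nw\,dm+R\rho^2\left[\tfrac12Z_2(0)|w_+|^2+\tfrac12Z_0(0)|w_-|^2-\beta|w|^2\right]_{r=R},
\end{equation}
with $W=1$ in $Q_1$. By Eq.~(\ref{Green}), $R\beta=RZ_1(0)+o(1)$. At $s=0$, $RZ_m$ equals $m\coth(m\ln3)$ for the wall $U=0$ and $m\tanh(m\ln3)$ for the no-flux wall. The last term of $\mathcal Q$ is therefore $[\tau+o(1)]|Y|^2+O(|X||Y|+|X|^2)$ at $r=R$, where
\begin{equation}
\tau=\frac1{2\ln3}-\frac9{40}\quad\text{or}\quad\tau=\frac{40}{41}-\frac45,
\end{equation}
respectively. In both cases $0<\tau<1$.

If $Y(1)=0$, the compactness argument above gives $Q_1\gtrsim\|w\|^2$. The term in $N$ is $O(cR^2)\|w\|^2$, and the boundary term is at least $-O(|X(R)|^2)=-O(1/R)\|w\|^2$. So $\mathcal Q\ge0$ on a subspace of codimension one, and $A$ has at most one positive eigenvalue.

Now try $w=(\chi(4r/R)\kappa,\ i/r)$, whose squared $L^2$ norm is $O(\ln R)$. The term in $N$ vanishes, since $X$ is real and $Y$ imaginary. Because $\cL_s(\kappa,i/r)=(2kk',0)$, integration by parts shows that $r<R/4$ contributes $-[16+o(1)]R^{-2}+O(c^2\ln R)$ to $Q_1$. The rest of the disk contributes $[15+o(1)]R^{-2}$. Thus $\mathcal Q=-[1-\tau+o(1)]R^{-2}$, and $A$ has exactly one positive eigenvalue, $\lambda_1\gtrsim1/(R^2\ln R)\gg c$. On the circle $|\lambda-\lambda_1|=\lambda_1/2$ the resolvent of $A$ has norm at most $2/\lambda_1$. Adding the skew part therefore leaves one eigenvalue inside the circle, which proves (III).

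Thus, at small $c$, the boundary stabilizes the sink once $R$ exceeds $c^{-1/2+o(1)}$. Equation (\ref{core}) shows the mechanism. The radial phase gradient sets a displaced core into precession, and the phase diffusion that follows the core damps this motion. In a small disk the attraction of the core to the edge prevails. Equation (\ref{law}) supplies the coefficient of the $\sqrt c$ law of Ref.~\cite{KL} and its first correction, and accounts for the rise of $\omega$ with $R$ reported there. Since the zero eigenvalue is simple, the implicit function theorem extends existence and stability, at fixed $c$, $R$ and finite $R_1$, to every bounded $\gamma$ sufficiently close to the step in $L^2$. This includes steep smooth ramps and slightly elliptical cutoffs.

Besides Ref.~\cite{KL}, radially modulated media were simulated in Ref.~\cite{Gil}, and wave emission by walls in Ref.~\cite{Eguiluz}. Planar spirals at small $c$ were constructed by Kopell and Howard~\cite{KH}, and the exponentially small wavenumber of the source was established in Ref.~\cite{ABS}. Dai~\cite{Dai} proved existence on disks with real Robin conditions, for $c$ below a size-dependent bound, and Ref.~\cite{SdWD} stabilizes such spirals by feedback. Sandstede and Scheel~\cite{SS} treat the truncation of sources to large disks under nondegeneracy hypotheses. None of these proves the stability of a boundary-driven sink. The reduction of the phase equation to a Bessel equation is standard in the formal theory~\cite{Hagan,ACW}, and the logarithmic drag in Eq.~(\ref{core}) is familiar from vortex dynamics~\cite{Neu,Pismen}.

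Our $c_0$ is not explicit, so the proof does not cover the value $c=1$ simulated in Ref.~\cite{KL}. We have not proved global uniqueness or attraction from random initial data, and the basin in (II) may depend on $R$. Nor have we located the threshold within the window $c^{-1/2+\theta}<R<c^{-1/2-\theta}$. It would be interesting to look for this threshold in an optical medium by shrinking the pumped region until the core leaves the center.

\end{document}
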